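# A short proof of the classification of braid group representations of corank two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sysoeva proved that for $n\ge 6$ every irreducible complex representation of $B_n$ of corank two and dimension at least $n$ is a Tong–Yang–Ma representation. We give a short proof. We first show that $(\rho(\sigma_i)-1)(\rho(\sigma_j)-1)=0$ for distant generators, and then recover the representation from a single eigenvector. Combined with known results, the same argument also proves the two conjectures in Sysoeva's paper.

## 1. Introduction

Formanek [2] determined the irreducible complex representations of the braid group $B_n$ of dimension less than $n$. For large $n$ they are characters, or twists by characters of composition factors of the Burau representation. His analysis rests on the case where the following number equals one.

**Definition 1.1.** The **corank** of $\rho:B_n\to GL_r(\mathbb C)$ is the rank of $\rho(\sigma_1)-1$.

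Sysoeva [6, Theorem 5.5] treated corank two. For $n\ge6$ and $r\ge n$, the only irreducible examples are the $n$-dimensional representations of Tong, Yang and Ma [9]. We reprove this in full as Theorem 4.3.

Put $A_i=\rho(\sigma_i)-1$. The proof in [6] studies the *friendship graph*, which records which images of the $A_i$ meet. It sorts the possible graphs into three types, proves connectedness, bounds $r$, shows that the graph is a chain, and builds a basis along the chain. That $A_iA_j=0$ for distant $i,j$ comes out only after the graph has been determined.

We prove this vanishing first, and then no graph is needed. The main observation is that the images of $A_1A_4$ and $A_2A_4$ must coincide, and that their common value is an invariant subspace. Once the distant products vanish, an eigenvector of $\rho(\sigma_1)^2$ gives the required matrices directly, with no need to compute dimensions of intersections or to check linear independence. Apart from linear algebra, the proof uses only three classical identities in $B_n$, recalled in Section 2.

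Several ingredients come from earlier work. The five-dimensional subspace in Theorem 3.2 and the two families of vectors in Theorem 4.1 are adapted from [6, Theorems 4.1, 3.8 and 5.1]. Sysoeva's later paper [8, Section 4], which extends the graph method to corank three, compares the ranks of the distant products and uses the half twist as a symmetry. Here we compare the images themselves. Proving a subspace invariant by describing it in two ways is a familiar device for mapping class groups; see Korkmaz [4]. The restriction to $B_{n-2}$ in Section 5 follows an idea of Formanek; see [7].

Section 2 fixes notation. Section 3 proves the vanishing, and Section 4 deduces the main theorem. Section 5, which is not needed for the main theorem, removes the hypothesis on $r$ for $n\ge7$ and proves Conjectures 1 and 2 of [6]. As far as we know, these conjectures were previously established only in special cases [5, 8].

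## 2. Notation and preliminary results

The group $B_n$ has generators $\sigma_1,\dots,\sigma_{n-1}$ and relations $\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1}$ and $\sigma_i\sigma_j=\sigma_j\sigma_i$ for $|i-j|\ge2$. Throughout, $n\ge4$ and $\rho$ is an irreducible representation of $B_n$ on $V=\mathbb C^r$. Write
$$g_i=\rho(\sigma_i),\qquad T=g_1g_2\cdots g_{n-1}.$$

We use the following classical facts.

1. $Tg_iT^{-1}=g_{i+1}$ for $1\le i\le n-2$ (see [1]).
2. $T^n$ commutes with all the $g_i$ (see [1]).
3. If $n\ge5$, the image $D$ of the half twist on the first five strings satisfies $Dg_iD^{-1}=g_{5-i}$ for $1\le i\le4$ (see [3]).

By the first two facts, the formula $g_i=T^{i-1}g_1T^{1-i}$ defines $g_i$ for every $i$ modulo $n$, and the braid relations hold cyclically. Put
$$A_i=g_i-1,\qquad V_i=\operatorname{Im}A_i,$$
so that $TV_i=V_{i+1}$. Any subspace containing $V_i$ is stable under $g_i$.

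Call $i$ and $j$ **distant** if $i-j\not\equiv0,\pm1\pmod n$. In that case $A_i$ and $A_j$ commute, and we set
$$M_{ij}=M_{ji}=\operatorname{Im}(A_iA_j)\subseteq V_i\cap V_j.$$
This subspace is stable under every operator that commutes with $A_i$ and $A_j$.

**Lemma 2.1.** *The dimension of $M_{ij}$ is the same for all distant pairs $i,j$.*

**Proof.** A power of $T$ conjugates $(g_i,g_j)$ to $(g_1,g_k)$ for some $3\le k\le n-1$. For $3\le k\le n-2$, the element $g_kg_{k+1}$ conjugates $(g_1,g_k)$ to $(g_1,g_{k+1})$. ∎

## 3. For corank 2 the distant products vanish

**Lemma 3.1.** *Let $n\ge5$ and $V_1\ne V$. If $M_{14}$ equals $M_{13}$ or $M_{24}$, then $A_iA_j=0$ for all distant $i,j$.*

**Proof.** The operator $D$ preserves $M_{14}$ and interchanges $M_{13}$ and $M_{24}$, so all three subspaces are equal. Now $M_{13}$ is stable under $g_1,g_3$ and $g_5,\dots,g_{n-1}$, while $M_{24}$ is stable under $g_2,g_4$. Their common value is therefore an invariant subspace. It lies in $V_1\ne V$, so it is zero. Apply Lemma 2.1. ∎

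**Theorem 3.2.** *If $n\ge5$, $r\ge6$ and $\rho$ has corank $2$, then $A_iA_j=0$ for all distant $i,j$.*

**Proof.** By Lemma 3.1 it suffices to show that $M_{14}=M_{24}$. Suppose not. These subspaces of the plane $V_4$ have equal dimension, so they are distinct lines, and
$$V_4=M_{14}+M_{24}\subseteq V_1+V_2.$$
Thus $W=V_1+V_2+V_3$ contains $V_1,\dots,V_4$, and is stable under $g_1,\dots,g_4$. It is also stable under $g_5,\dots,g_{n-1}$, which commute with $A_1,A_2,A_3$. Hence $W=V$. But $V_1\cap V_3$ contains $M_{13}$, which is a line by Lemma 2.1. So $r=\dim W\le5$, a contradiction. ∎

## 4. Representations whose distant products vanish

**Definition 4.1.** For $u\in\mathbb C^*$, the **standard representation** $\tau_n(u)$ of [9] is given by
$$\sigma_i\longmapsto I_{i-1}\oplus\begin{pmatrix}0&u\\1&0\end{pmatrix}\oplus I_{n-1-i},\qquad 1\le i\le n-1.$$
Its corank is $2$ if $u\ne1$, and $1$ if $u=1$.

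**Theorem 4.1.** *Suppose that $\rho$ has corank at least $2$ and that $A_iA_j=0$ for all distant $i,j$. Then $\rho$ is a quotient of $\tau_n(u)$ for some $u\in\mathbb C^*$.*

**Proof.** The hypothesis says that $g_j$ fixes $V_i$ pointwise whenever $i$ and $j$ are distant.

*Step 1: $V_1\cap V_2\neq0$.* Suppose that $V_1\cap V_2=0$. Choose an eigenvector $x_1\in V_1$ of $g_1$, with eigenvalue $\lambda$, and put $x_i=T^{i-1}x_1\in V_i$. Since $g_3,\dots,g_{n-1}$ fix $x_1$, we have $x_2=g_1g_2x_1$. This can be written as
$$x_2-A_2x_1=\lambda x_1+A_1A_2x_1.$$
The left side lies in $V_2$ and the right side in $V_1$, so both are zero. Hence $A_2x_1=x_2$ and $A_1x_2=-\lambda x_1$. Applying powers of $T$ gives
$$A_{i+1}x_i=x_{i+1},\qquad A_ix_{i+1}=-\lambda x_i,\qquad A_ix_i=(\lambda-1)x_i.$$
Also $A_jx_i=0$ for distant $i,j$. Thus $A_jx_i\in\mathbb Cx_j$ for all $1\le i,j\le n-1$. The span of $x_1,\dots,x_{n-1}$ is therefore invariant, so it equals $V$. Then $V_1=A_1V\subseteq\mathbb Cx_1$, contrary to the assumption on the corank.

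*Step 2: the matrices.* Put $U=V_0\cap V_1$. Then $TU=V_1\cap V_2$, so $U\neq0$. Each of $2,\dots,n-1$ is distant from $0$ or from $1$, so $g_2,\dots,g_{n-1}$ fix $U$ pointwise. Hence $g_1$ agrees with $T$ on $U$, and $g_1U=V_1\cap V_2$.

Next, $g_0$ fixes $V_2$ pointwise, and the braid relation gives $g_1g_0V_1=V_0$. Therefore
$$g_1^2U=g_1(V_1\cap V_2)=g_1g_0(V_1\cap V_2)\subseteq V_0.$$
Since also $g_1^2U\subseteq V_1$, the operator $g_1^2$ preserves $U$.

Choose an eigenvector $e_1\in U$ of $g_1^2$, with eigenvalue $u\in\mathbb C^*$, and put $e_i=T^{i-1}e_1$. Then
$$g_1e_1=e_2,\qquad g_1e_2=ue_1,\qquad g_je_1=e_1\quad(j\not\equiv0,1).$$
Applying powers of $T$, we obtain
$$g_ie_i=e_{i+1},\qquad g_ie_{i+1}=ue_i,\qquad g_ie_k=e_k\quad(k\ne i,i+1)$$
for $1\le i\le n-1$ and $1\le k\le n$. So the linear map $\mathbb C^n\to V$ sending the $k$th basis vector to $e_k$ intertwines $\tau_n(u)$ with $\rho$. It is nonzero, hence onto. ∎

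**Lemma 4.2.** *The representation $\tau_n(u)$ is irreducible if and only if $u\ne1$.*

**Proof.** If $u=1$, the sum of the basis vectors is fixed. Let $u\neq1$. The matrix of $\sigma_i^2$ is diagonal, with $u$ in positions $i,i+1$ and $1$ elsewhere. These matrices distinguish any two coordinates, so they generate the algebra of all diagonal matrices. A nonzero invariant subspace therefore contains a basis vector. It then contains all of them, because $B_n$ permutes the coordinate lines transitively. ∎

**Theorem 4.3 (Main Theorem; Sysoeva).** *Let $n\ge6$, and let $\rho:B_n\to GL_r(\mathbb C)$ be irreducible, with $r\ge n$ and $\operatorname{rank}(\rho(\sigma_1)-1)=2$. Then $r=n$, and $\rho$ is equivalent to $\tau_n(u)$ for some $u\in\mathbb C^*$ with $u\ne1$. Different values of $u$ give inequivalent representations.*

**Proof.** By Theorems 3.2 and 4.1, $\rho$ is a quotient of some $\tau_n(u)$. Since $r\ge n$, the quotient map is an isomorphism and $r=n$. Lemma 4.2 gives $u\ne1$. Finally, $u=-\det\rho(\sigma_1)$ depends only on the equivalence class of $\rho$. ∎

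## 5. Other dimensions and coranks

The hypothesis of Lemma 3.1 can also be checked using the action of $\langle\sigma_3,\dots,\sigma_{n-1}\rangle\cong B_{n-2}$ on $V_1$.

**Lemma 5.1.** *Let $n\ge5$, and let $\rho$ have corank at least $2$. If $g_3$ and $g_4$ agree on $V_1$, then $\rho$ is equivalent to $\tau_n(u)$ for some $u\ne0,1$.*

**Proof.** If $V_1=V$, then $g_3=g_4$, so all the $g_i$ are equal and $r=1$, which is impossible. Thus $V_1\ne V$. Moreover $M_{13}=A_3V_1=A_4V_1=M_{14}$. By Lemma 3.1 and Theorem 4.1, $\rho$ is a quotient of some $\tau_n(u)$. Corank does not increase in a quotient, so $u\ne1$. Now Lemma 4.2 applies. ∎

The next statement is [6, Corollary 5.6], where it is deduced with the help of Formanek's classification. Our proof does not need that classification.

**Corollary 5.2.** *For $n\ge7$, every irreducible complex representation of $B_n$ of corank $2$ is equivalent to $\tau_n(u)$ for some $u\neq0,1$.*

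**Proof.** The restrictions of $g_3,g_4,g_6$ to the plane $V_1$ are conjugate. If $g_6$ is scalar there, then $g_3=g_4$ on $V_1$. Otherwise the centralizer of $g_6|_{V_1}$ in $\operatorname{End}(V_1)$ is commutative. Then $g_3$ and $g_4$ commute on $V_1$, and the braid relation makes them equal there. Apply Lemma 5.1. ∎

The last corollary, and nothing else in this paper, uses the following three results.

* **(A)** An irreducible complex representation of $B_m$ of dimension at most $m-3$ is one-dimensional ([2, Theorem 23], in the form given in [7, Lemma 3]).
* **(B)** For $m\ge6$, a homomorphism from $B_m$ to a solvable group takes the same value on all standard generators ([2]; a proof is in [5, Section 2]).
* **(C)** For $n\ge10$, an irreducible complex representation of $B_n$ of dimension $r$, with $n+1\le r\le2n-9$, is the tensor product of a character and an irreducible representation of corank $k$, with $3\le k\le n-7$ ([8, Corollary 3.9]).

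**Corollary 5.3 (Conjectures 1 and 2 of [6]).**

1. *If $k\ge3$ and $n\ge k+5$, then $B_n$ has no irreducible complex representation of corank $k$.*
2. *If $k\ge1$ and $n\ge k+9$, then $B_n$ has no irreducible complex representation of dimension $n+k$.*

**Proof.** Suppose that $\rho$ is a counterexample to the first statement. Put $m=n-2$, so that $m\ge6$ and $\dim V_1=k\le m-3$. By (A), the action of $B_m$ on $V_1$ is triangularizable, and so has solvable image. By (B), $g_3=g_4$ on $V_1$. Lemma 5.1 then gives $k=2$, a contradiction. The second statement follows from the first and (C). ∎
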